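\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathfrak{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\mom}{\mathbf{m}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Statistical RIP and semicircle distribution: a short proof]{A short proof of the statistical restricted isometry property and the semicircle distribution of incoherent dictionaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the theorem of Gurevich and Hadani on random subsets of an incoherent union of orthonormal bases: the Gram matrix is close to the identity with high probability, and the normalized error obeys the Wigner semicircle law. Their classification of closed paths is replaced by two three-term recurrences, a matrix identity and a scalar inequality, each proved in a few lines. The argument applies without change to incoherent unit norm tight frames.
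\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal{H}$ be a $p$-dimensional Hilbert space of signals, for example the space of complex functions on $\mathbb{F}_p$. By a \textit{dictionary} we mean a finite family $\D$ of unit vectors in $\mathcal{H}$, called \textit{atoms}. Signals are synthesized from coefficients by the \textit{resolution} map
\begin{equation*}
\Theta:\mathbb{C}(\D)\rightarrow\mathcal{H},\qquad \Theta(f)=\sum_{\varphi\in\D}f(\varphi)\varphi .
\end{equation*}
When $|\D|>p$ this map has a kernel, but it may still nearly preserve the norms of sparse vectors.

\subsection{The statistical restricted isometry property}

For $S\subset\D$, let $\Theta_S$ be the restriction of $\Theta$ to $\mathbb{C}(S)$, and let $\bG(S)=\Theta_S^{\ast}\Theta_S$ be the Gram operator. The restricted isometry property of Cand\`es and Tao \cite{CT} asks that $\Vert\bG(S)-I\Vert$ be small for all $S$ of a given size $n$. Its statistical version (SRIP) asks this for all but a small fraction of such $S$.

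\subsection{Incoherent dictionaries}

\begin{definition}
A dictionary $\D$ is a \underline{$\mu$-coherent tight frame} of redundancy $r=|\D|/p$ if
\begin{equation}
\Theta\Theta^{\ast}=rI\qquad\text{and}\qquad|\langle\varphi,\psi\rangle|\leq\mu/\sqrt{p}\quad\text{for all }\varphi\neq\psi\text{ in }\D. \label{frame_eq}
\end{equation}
\end{definition}

Gurevich and Hadani \cite{GH} consider disjoint unions of $r$ pairwise $\mu$-coherent orthonormal bases, with $\mu$ fixed and $r\rightarrow\infty$. These satisfy (\ref{frame_eq}), since each basis contributes $I$ to $\Theta\Theta^{\ast}$.

\subsection{Main results}

Let $\D$ be such a union, fix $0<\varepsilon<1$, and choose $S$ uniformly among the subsets of size $n=\lfloor p^{1-\varepsilon}\rfloor$. We reprove the following two results of \cite{GH}. Their precise, and more general, forms are given in Section \ref{theory_sec}.

\begin{theorem}[SRIP property]
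For every $\alpha<\varepsilon/2$ and every $l\in\mathbb{N}$,
\begin{equation*}
\Pr\left(\Vert\bG(S)-I\Vert\geq p^{-\alpha}\right)=O(p^{-l}).
\end{equation*}
\end{theorem}

\begin{theorem}[Semicircle distribution]
The spectral distribution of $\bE=(p/n)^{1/2}(\bG(S)-I)$ converges in probability to the measure $\rho_{SC}$ with density $(2\pi)^{-1}\sqrt{4-x^2}$ on $[-2,2]$.
\end{theorem}

\begin{remark}
The introduction of \cite{GH} states SRIP with $\alpha=\varepsilon/2$. That endpoint must be excluded: the event is then $\Vert\bE\Vert\geq1+o(1)$, whose probability tends to $1$ by the semicircle law. The statements in the body of that paper \cite[Theorems 2.2--2.5]{GH} are not affected, and we prove all of them.
\end{remark}

\subsubsection{The method}

We write $\bE=PAP$, where $A$ is deterministic and $P$ is the coordinate projection onto $S$. In the power $\bE^k=PAPA\cdots AP$ we center each inner factor $P$, and call the result $Y_k$. Tightness shows that the $Y_k$ satisfy a three-term recurrence which tends to that of the Chebyshev polynomials. Incoherence and the triangle inequality show that $n^{-1}\Tr Y_k\rightarrow0$ in $L^2$ for $k\geq1$. These two facts give the means and the variances of all moments at once. There is no main term to extract, so trees, surgery on paths and Catalan numbers are not needed.

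\subsubsection{Earlier work}

Classifications of closed paths underlie the proof in \cite{GH}, its analogue for linear codes \cite{CKX}, and the Kesten--McKay law for conference matrices \cite{MMP}. Bounds of SRIP type, without the eigenvalue distribution, also follow from decoupling and matrix concentration inequalities \cite{Tr,CD}.

The closest work is Kunisky's MANOVA law for random subsets of incoherent tight frames \cite{K} (see also \cite{AF}). The idea of centering both projections and estimating their alternating products by incoherence appears there, as do recursions for the moments. In that theorem atoms are kept independently, $n$, $p$ and $|\D|$ are proportional, and the limit is identified by free probability. It does not cover the present case, where $|S|$ is prescribed and both $n/p$ and $p/|\D|$ tend to zero. Here Lemma \ref{recurrence_lemma} takes the place of free probability, and Lemma \ref{sampling_lemma} takes the place of independence.

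Replacing powers by matrices that obey a Chebyshev recurrence is a known device for independent entries \cite{BY,FS}. Lemma \ref{sampling_lemma} is a finite population counterpart of the classical moment bound for von Mises statistics \cite[Chapter 6]{Se}; asymptotics of such correlations are found in \cite{W}. Our proof uses no result from these works.

\subsubsection{Structure of the paper}

Section \ref{theory_sec} states the theorems and reduces them to a statement about moments, which is proved in Section \ref{moments_sec}. Section \ref{examples_sec} lists examples. The two recurrences are verified in Appendix \ref{proofs_sec}.

\section{The statistical theory of incoherent tight frames\label{theory_sec}}

\subsection{Basic set-up}

Fix $\mu>0$. Let $\D=\D_p$ be a sequence of dictionaries satisfying (\ref{frame_eq}), and let $n=n(p)$ be positive integers. We assume that
\begin{equation*}
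r\rightarrow\infty,\qquad n\rightarrow\infty,\qquad n/p\rightarrow0\qquad\text{as }p\rightarrow\infty,
\end{equation*}
and take $p$ large enough that $r\geq2$ and $n\leq p$. Let $S$ be a uniformly random $n$-element subset of $\D$, and put
\begin{equation*}
\bG=\bG(S),\qquad\bE=(p/n)^{1/2}(\bG-I),\qquad\rho_{\bE}=\frac1n\sum_{i=1}^{n}\delta_{\lambda_i(\bE)}.
\end{equation*}
Ordering $S$, as is done in \cite{GH}, does not change the eigenvalues $\lambda_i(\bE)$.

We write $\Ex$ for expectation and $\Vert X\Vert_2=(\Ex|X|^2)^{1/2}$ for a scalar random variable $X$. From now on, implied constants depend only on $k$ and $\mu$.

\subsection{Statistical restricted isometry property}

\begin{theorem}[SRIP property]
\label{SRIP_thm}For every $e\geq0$ and every $k\in\mathbb{N}$,
\begin{equation*}
\Pr\left(\Vert\bG-I\Vert\geq(n/p)^{1/(2+e)}\right)=O\left(n\,(n/p)^{ek/(2+e)}\right).
\end{equation*}
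The same bound holds with $\sup_{\Vert f\Vert=1}\bigl|\Vert\Theta_Sf\Vert-1\bigr|$ in place of $\Vert\bG-I\Vert$.
\end{theorem}

The proof is in Subsection \ref{SRIP_sub}.

\subsection{Statistics of the error term}

\begin{theorem}[Semicircle distribution]
\label{SC_thm}For every bounded continuous function $f$ on $\mathbb{R}$, we have $\int f\,d\rho_{\bE}\rightarrow\int f\,d\rho_{SC}$ in probability.
\end{theorem}

The proof is in Subsection \ref{SC_sub}.

\subsection{The method of moments}

Let $\mom_k=n^{-1}\Tr(\bE^k)$ and $m_{SC,k}=\int x^k\,d\rho_{SC}$. Both theorems are routine consequences of the following one, which is proved in Section \ref{moments_sec}.

\begin{theorem}
\label{moments_thm}For every $k\in\mathbb{N}$,
\begin{equation*}
\Ex\mom_k=m_{SC,k}+O\left(n^{-1/2}+(n/p)^{1/2}+r^{-1}\right),\qquad\Var(\mom_k)=O(n^{-1}).
\end{equation*}
\end{theorem}

\subsection{Proof of Theorem \ref{SRIP_thm}\label{SRIP_sub}}

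Since $\bE$ is Hermitian, $\Vert\bE\Vert^{2k}\leq n\,\mom_{2k}$. By Markov's inequality,
\begin{equation}
\Pr\left(\Vert\bG-I\Vert\geq\delta\right)\leq n\left(\frac{n}{p\delta^2}\right)^{k}\Ex\mom_{2k}. \label{markov_eq}
\end{equation}
Take $\delta=(n/p)^{1/(2+e)}$ and use $\Ex\mom_{2k}=O(1)$. The second assertion follows because $\bigl|\Vert\Theta_Sf\Vert-1\bigr|\leq\bigl|\Vert\Theta_Sf\Vert^2-1\bigr|\leq\Vert\bG-I\Vert$ for unit vectors $f$. \qed

\subsection{Proof of Theorem \ref{SC_thm}\label{SC_sub}}

For polynomials, the convergence follows from Theorem \ref{moments_thm} and Chebyshev's inequality. Given a bounded continuous $f$ and $\eta>0$, choose a polynomial $g$ with $|f-g|\leq\eta$ on $[-3,3]$. For large $l$, the polynomial $h(x)=\eta+(2x/5)^{2l}$ satisfies $|f-g|\leq h$ on $\mathbb{R}$ and $h\leq2\eta$ on $[-2,2]$. Hence
\begin{equation*}
\left|\int f\,d(\rho_{\bE}-\rho_{SC})\right|\leq\left|\int g\,d(\rho_{\bE}-\rho_{SC})\right|+\int h\,d(\rho_{\bE}+\rho_{SC}),
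\end{equation*}
and the right side tends in probability to $2\int h\,d\rho_{SC}\leq4\eta$. \qed

\section{Proof of Theorem \ref{moments_thm}\label{moments_sec}}

\subsection{Preliminaries on centering}

\subsubsection{The dictionary}

Let $\Gamma=\Theta^{\ast}\Theta$ be the Gram matrix of the whole dictionary, and put
\begin{equation*}
A=(p/n)^{1/2}(\Gamma-I),\qquad q=\frac{n}{|\D|}=\frac{n}{pr}.
\end{equation*}
The diagonal of $A$ vanishes, so incoherence gives
\begin{equation}
|A(\varphi,\psi)|\leq\mu n^{-1/2}\qquad\text{for all }\varphi,\psi\in\D. \label{entries_eq}
\end{equation}
Tightness gives $\Gamma^2=r\Gamma$, that is, $(\Gamma-I)^2=(r-1)I+(r-2)(\Gamma-I)$. Dividing by $r$, we get
\begin{equation}
qA^2=aI+bA,\qquad\text{where}\quad a=1-\frac1r,\quad b=\left(1-\frac2r\right)\left(\frac np\right)^{1/2}. \label{quadratic_eq}
\end{equation}
Note that $a,b,q\in[0,1]$ and $(a,b,q)\rightarrow(1,0,0)$.

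\subsubsection{The random subset}

Let $P$ be the orthogonal projection of $\mathbb{C}(\D)$ onto $\mathbb{C}(S)$. Its centered version
\begin{equation*}
D=P-qI
\end{equation*}
is the diagonal matrix with entries $d(\varphi)=\mathbf{1}_S(\varphi)-q$. We regard operators of the form $PXP$ as acting on $\mathbb{C}(S)$, so that $P$ is the identity and $\bE=PAP$. Define
\begin{equation*}
Y_0=P,\qquad Y_k=PA(DA)^{k-1}P\quad(k\geq1).
\end{equation*}

\subsection{Fundamental identity and estimate}

\begin{lemma}
\label{recurrence_lemma}We have $\bE Y_0=Y_1$ and, for $k\geq1$,
\begin{equation*}
\bE Y_k=Y_{k+1}+bY_k+a_kY_{k-1},
\end{equation*}
where $a_1=a$ and $a_k=(1-q)a$ for $k\geq2$.
\end{lemma}

The proof is in Appendix \ref{proofs_sec}.

\begin{proposition}[Fundamental estimate]
\label{estimate_prop}For every $k\geq1$,
\begin{equation*}
\left\Vert n^{-1}\Tr Y_k\right\Vert_2=O(n^{-1/2}).
\end{equation*}
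\end{proposition}

The proof is in Subsection \ref{estimate_sub}.

\subsection{Proof of Theorem \ref{moments_thm}}

Applying Lemma \ref{recurrence_lemma} repeatedly, starting from $Y_0$, we obtain
\begin{equation}
\bE^k=\sum_{j=0}^{k}c_{k,j}(a,b,q)\,Y_j, \label{expansion_eq}
\end{equation}
where the $c_{k,j}$ are polynomials that depend only on $k$ and $j$. Take traces. Since $\Tr Y_0=n$, Proposition \ref{estimate_prop} gives
\begin{equation*}
\Vert\mom_k-c_{k,0}(a,b,q)\Vert_2=O(n^{-1/2}).
\end{equation*}
This proves the variance bound. A polynomial is Lipschitz on $[0,1]^3$, so the estimate of the mean follows once we check that $c_{k,0}(1,0,0)=m_{SC,k}$.

At $(a,b,q)=(1,0,0)$ the recurrence has the form $xU_0=U_1$, $xU_j=U_{j+1}+U_{j-1}$. With $U_0=1$, it defines the Chebyshev polynomials $U_j(2\cos\theta)=\sin((j+1)\theta)/\sin\theta$. The computation that gave (\ref{expansion_eq}) therefore also gives $x^k=\sum_jc_{k,j}(1,0,0)U_j(x)$. Integrate this identity, using
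\begin{equation*}
\int U_j\,d\rho_{SC}=\frac2\pi\int_0^{\pi}\sin((j+1)\theta)\sin\theta\,d\theta=
\begin{cases}1,&j=0,\\0,&j\geq1.\end{cases}
\end{equation*}
The result is $m_{SC,k}=c_{k,0}(1,0,0)$. \qed

\subsection{Proof of Proposition \ref{estimate_prop}\label{estimate_sub}}

Put $s_0=1$ and
\begin{equation*}
s_k=\sum_{\varphi_1,\dots,\varphi_k\in\D}\bigl|\Ex\,d(\varphi_1)\cdots d(\varphi_k)\bigr|,
\end{equation*}
where repetitions are allowed. Since $\Ex\,d(\varphi)=0$, we have $s_1=0$.

\begin{lemma}
\label{sampling_lemma}For $k\geq2$ we have $s_k\leq2(k-1)(s_{k-1}+ns_{k-2})$. Hence, by induction, $s_k=O(n^{k/2})$.
\end{lemma}

The proof is in Appendix \ref{proofs_sec}.

Consider a form $F=\sum f(\varphi_1,\dots,\varphi_j)\,d(\varphi_1)\cdots d(\varphi_j)$ of degree $j\geq0$, with deterministic coefficients satisfying $|f|\leq M$. Expanding $|F|^2$ gives
\begin{equation}
\Ex|F|^2\leq M^2s_{2j}. \label{form_eq}
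\end{equation}
By cyclicity of the trace and $P^2=P=D+qI$,
\begin{equation}
\Tr Y_k=\Tr\bigl((DA)^k\bigr)+q\Tr\bigl(A(DA)^{k-1}\bigr). \label{split_eq}
\end{equation}
The first term is the form of degree $k$ with coefficients $A(\varphi_1,\varphi_2)\cdots A(\varphi_k,\varphi_1)$. By (\ref{entries_eq}), these are bounded by $M=\mu^kn^{-k/2}$. The second term is a form of degree $k-1$. Its coefficients are the same products, summed over $\varphi_1$ and multiplied by $q$, so they are bounded by $q|\D|M=nM$. By (\ref{form_eq}) and Lemma \ref{sampling_lemma},
\begin{equation*}
\Vert\Tr Y_k\Vert_2\leq\mu^kn^{-k/2}\left(s_{2k}^{1/2}+n\,s_{2k-2}^{1/2}\right)=O(n^{1/2}),
\end{equation*}
as required. \qed

\begin{remark}
The argument also gives explicit constants in SRIP, a point raised in \cite{GH}. Suppose that $\mu\geq1$ and $2\leq k\leq n$, and put $L=3\sqrt{kn}$. Since $2k(L+n)\leq L^2$, Lemma \ref{sampling_lemma} gives $s_j\leq L^j$ for $j\leq k$. By (\ref{split_eq}), for $1\leq j\leq k$,
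\begin{equation*}
n^{-1}|\Ex\Tr Y_j|\leq\mu^jn^{-j/2}\left(n^{-1}s_j+s_{j-1}\right)\leq(3\mu\sqrt{k})^j.
\end{equation*}
Lemma \ref{recurrence_lemma} gives $\sum_j|c_{k,j}(a,b,q)|\leq3^k$, so $|\Ex\mom_k|\leq(9\mu\sqrt{k})^k$. Inserting this bound for $\mom_{2k}$ in (\ref{markov_eq}), we get
\begin{equation*}
\Pr\left(\Vert\bG-I\Vert\geq\delta\right)\leq n\left(\frac{162\,\mu^2kn}{p\,\delta^2}\right)^{k}\qquad(1\leq k\leq n/2).
\end{equation*}
Taking $k$ of order $\log n$ recovers the scale $\mu\sqrt{n\log n/p}$ known from \cite{Tr}.
\end{remark}

\section{Examples of incoherent dictionaries\label{examples_sec}}

\subsection{Unions of orthonormal bases}

The Heisenberg dictionary ($\mu=1$) and the oscillator and extended oscillator dictionaries ($\mu=4$) are incoherent unions of a growing number of orthonormal bases; see \cite[Section 4]{GH} for the constructions. The results of Section \ref{theory_sec} apply to all three.

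\subsection{Binary linear codes}

Let $C\subset\mathbb{F}_2^p$ be a linear code whose nonzero weights $w$ satisfy $|p-2w|\leq\mu\sqrt{p}$. The vectors $p^{-1/2}((-1)^{c_1},\dots,(-1)^{c_p})$, $c\in C$, form a $\mu$-coherent dictionary. If the dual distance of $C$ is at least $3$, then $\sum_{c\in C}(-1)^{c_i+c_j}=0$ for $i\neq j$, so the dictionary is tight. Theorem \ref{SC_thm} then applies whenever $|C|/p\rightarrow\infty$. For binary codes this is the semicircle law of \cite{CKX}, with the required dual distance lowered from $5$ to $3$.

\appendix

\section{Proof of statements\label{proofs_sec}}

\subsection{Proof of Lemma \ref{recurrence_lemma}}

Clearly $\bE Y_0=PAP=Y_1$. For $k\geq1$, write the projection between the two factors as $D+qI$ and use (\ref{quadratic_eq}):
\begin{align*}
\bE Y_k&=PA(D+qI)A(DA)^{k-1}P\\
&=Y_{k+1}+P(aI+bA)(DA)^{k-1}P\\
&=Y_{k+1}+bY_k+aP(DA)^{k-1}P.
\end{align*}
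If $k=1$, the last term is $aY_0$. If $k\geq2$, it is $(1-q)aY_{k-1}$, because $PD=(1-q)P$. \qed

\subsection{Proof of Lemma \ref{sampling_lemma}}

Fix $\varphi_1,\dots,\varphi_{k-1}$. Put $V=\{\varphi_1,\dots,\varphi_{k-1}\}$ and
\begin{equation*}
u(\psi)=\Ex\,d(\varphi_1)\cdots d(\varphi_{k-1})\,d(\psi).
\end{equation*}
The law of $S$ is invariant under permutations of $\D$, so $u$ is constant outside $V$. Also $\sum_{\psi}u(\psi)=0$, because $\sum_{\psi}d(\psi)=|S|-n=0$. Hence $\sum_{\psi\notin V}|u(\psi)|=\bigl|\sum_{\psi\in V}u(\psi)\bigr|$, and so
\begin{equation*}
\sum_{\psi\in\D}|u(\psi)|\leq2\sum_{i=1}^{k-1}|u(\varphi_i)|.
\end{equation*}
Now sum over $\varphi_1,\dots,\varphi_{k-1}$. Each index $i$ contributes the same total, so
\begin{equation*}
s_k\leq2(k-1)\sum_{\varphi_1,\dots,\varphi_{k-1}}\bigl|\Ex\,d(\varphi_1)\cdots d(\varphi_{k-2})\,d(\varphi_{k-1})^2\bigr|.
\end{equation*}
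Since $d$ takes only the values $1-q$ and $-q$, we have $d^2=(1-2q)d+q(1-q)$. The last sum is therefore at most $|1-2q|\,s_{k-1}+q(1-q)|\D|\,s_{k-2}\leq s_{k-1}+ns_{k-2}$. \qed

\end{document}
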